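\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Discrete Laplacians with Euclidean bounds]{Discrete Laplacians with Euclidean Birman--Schwinger bounds and optimal dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d$ we construct a translation invariant graph Laplacian of finite range on $\ze^d$ whose propagator decays like $|t|^{-\frac d2+\frac16}$. For $d\geq3$ it satisfies the uniform Sobolev inequality of Kenig, Ruiz and Sogge, so its Birman--Schwinger operators are uniformly bounded for potentials in $l^{\frac d2,\infty}$, as on $\re^d$. No translation invariant operator of finite range has a better exponent in either estimate. This disproves an expectation of Tadano and Taira in all dimensions $d\geq5$.
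\end{abstract}

\maketitle

\section{Introduction}

This paper concerns lattice Schr\"odinger operators $H_0+V$ on $l^2(\ze^d)$ with a real potential $V$ and
\begin{align}\label{H0}
H_0u(x)=\sum_{y\in\ze^d\setminus\{0\}}c_y\,(u(x)-u(x+y)),
\end{align}
where the weights $c_y=c_{-y}$ are real and only finitely many are nonzero. We ask for the largest class of potentials for which
\begin{align}\label{BS}
\sup_{z\in\co\setminus\re}\left\||V|^{\frac12}(H_0-z)^{-1}|V|^{\frac12}\right\|_{B(l^2)}<\infty
\end{align}
can hold, and for the fastest possible decay of $e^{-itH_0}$.

Let $\T^d=\re^d/2\pi\ze^d$. The operator $H_0$ is the Fourier multiplier $h(D)$ and $e^{-itH_0}$ is the convolution with $K_t$, where
\begin{align*}
h(\xi)=\sum_yc_y(1-\cos y\cdot\xi),\qquad K_t(x)=(2\pi)^{-d}\int_{\T^d}e^{i(x\cdot\xi-th(\xi))}d\xi .
\end{align*}
We call $H_0$ a \emph{discrete Laplacian} if $h(\xi)=|\xi|^2+O(|\xi|^4)$ near $0$ and $h>0$ on $\T^d\setminus\{0\}$. We call it a \emph{graph Laplacian} if moreover all $c_y\geq0$. The nearest neighbor Laplacian has $c_y=1$ for $|y|=1$ and $c_y=0$ otherwise. The Lorentz spaces over $\ze^d$ are written $l^{p,r}$; see \cite{Gra}.

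We begin with the positive results.

\begin{thm}\label{mainpo}
For every $d\geq1$ there is a graph Laplacian $H_0$ on $\ze^d$, whose symbol is a Morse function, with the following properties.
\begin{itemize}
\item[$(i)$] For $t\in\re$ and $T\geq1$,
\begin{align}
\|e^{-itH_0}\|_{B(l^1,l^\infty)}&\leq C\jap{t}^{-\frac d2+\frac16},\label{disp}\\
\sup_{x\in\ze^d}\frac1T\int_{T\leq|t|\leq2T}|K_t(x)|\,dt&\leq CT^{-\frac d2}.\label{aver}
\end{align}
\item[$(ii)$] If $d\geq3$, $1\leq r<\infty$ and
\begin{align}\label{range}
\frac1p-\frac1q=\frac2d,\qquad p<\frac{2(d-1)}{d},\qquad q>\frac{2(d-1)}{d-2},
\end{align}
then $\sup_{z\in\co\setminus\re}\|(H_0-z)^{-1}\|_{B(l^{p,r},l^{q,r})}<\infty$. This includes $p=\frac{2d}{d+2}$, $q=\frac{2d}{d-2}$.
\item[$(iii)$] If $d\geq3$ and $V\in l^{\frac d2,\infty}$, then \eqref{BS} holds with the bound $C\|V\|_{l^{d/2,\infty}}$.
\end{itemize}
\end{thm}

Kato's theorem on smooth perturbations (see \cite[Section XIII.7]{RS} or \cite[Lemma 1.7]{TT}) turns $(iii)$ into the following statement.

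\begin{cor}
Let $d\geq3$, let $H_0$ be as in Theorem \ref{mainpo}, and let $V\in l^{\frac d2,\infty}$. Then $H_0+\lambda V$ and $H_0$ are unitarily equivalent if $\lambda\in\re$ is small.
\end{cor}

The same estimates can be reached from any discretization, with an arbitrarily small change of the energies and group velocities and no loss in the order of accuracy.

\begin{thm}\label{dense}
Let $h_0$ be the symbol of a discrete Laplacian, $\e>0$ and $m\in\mathbb{N}$. There is a discrete Laplacian with the properties $(i)$--$(iii)$ of Theorem \ref{mainpo} whose symbol $h$ satisfies $\|h-h_0\|_{C^1}<\e$ and $h(\xi)-h_0(\xi)=O(|\xi|^m)$ near $0$.
\end{thm}

\begin{rem}
Theorem \ref{mainpo} $(ii)$ is scale invariant. It therefore holds for the finite difference scheme $\delta^{-2}H_0$ on $\delta\ze^d$, with mass $\delta^d$ at each site, with a constant independent of the mesh size $\delta$. For the loss of mesh-uniform Strichartz estimates on lattices, see \cite{IZ} and \cite{HY}.
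\end{rem}

\begin{rem}
We do not estimate the range of the operators in Theorems \ref{mainpo} and \ref{dense}. Appendix \ref{app} gives an explicit operator, with weights supported in $\{-1,0,1\}^d$, that has the weaker decay $|t|^{-\frac{d-1}2}$.
\end{rem}

The negative results say that both exponents are the best possible.

\begin{thm}\label{mainne}
Let $h\in C^3(\T^d)$ be any real function and $H_0=h(D)$.
\begin{itemize}
\item[$(i)$] There is $c>0$ such that $\|e^{-itH_0}\|_{B(l^1,l^\infty)}\geq c\,t^{-\frac d2+\frac16}$ for $t\geq1$.
\item[$(ii)$] For every $p>\frac d2$ there is $V\in l^p$ for which \eqref{BS} fails.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{mainne} is elementary, and for Morse symbols $(ii)$ is stated in \cite[Theorem 1.11 $(iv)$, Remark 1.13]{TT}. Some regularity is needed in $(i)$, since rough symbols of infinite range can disperse much faster \cite{LSS}.
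\end{rem}

We now describe earlier work. For $-\Delta$ on $\re^d$, $d\geq3$, the bound \eqref{BS} holds for $V\in L^{\frac d2,\infty}$ by the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS}. The range \eqref{range} is the one found by Jeong, Kwon and Lee \cite{JKL} for ultrahyperbolic operators, which model the saddle points of $h$.

For the nearest neighbor Laplacian the decay rate is $|t|^{-\frac d3}$ \cite{SK}. After work of Korotyaev and M{\o}ller \cite{KM}, Tadano and Taira \cite{TT} proved \eqref{BS} for $V\in l^{\frac d3,\infty}$, $d\geq4$, and showed that it fails for some $V\in l^{p,\infty}$ whenever $p>\frac{d+2}3$. The critical exponent is now known to be $\frac32$ for $d=3$ (Taira \cite{Ta}) and $\frac{d+2}3$ for $d\geq4$ (Chen \cite{Ch}). Tadano and Taira expected the failure for $p>\frac{d+2}3$ to persist for every Morse symbol \cite[Remark 1.13]{TT}. By Theorems \ref{mainpo} and \ref{mainne} $(ii)$, this is true for $d=3,4$ and false for all $d\geq5$.

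Sharp decay exponents are also known for other dispersion relations. For the lattice Klein--Gordon equation they are $\frac34$ for $d=2$ \cite{BG} and $\frac76$ for $d=3$ \cite{CI}, and for the lattice wave equation in high dimensions the exponent is $\frac{2d+1}6$ \cite{YZ}. The exponent in \eqref{disp} is $\frac56$ for $d=2$ and $\frac43$ for $d=3$, and its distance from the Euclidean exponent does not grow with $d$.

The Hessian of a periodic symbol must degenerate somewhere, so the velocity map $\nabla h$ has a caustic. We construct a symbol for which all singularities of $\nabla h$ are folds, and this gives \eqref{disp}. The passage from dispersive to resolvent estimates in \cite{TT} would then give only $V\in l^{\frac d2-\frac16,\infty}$, for $d\geq3$. To recover the remaining $\frac16$, we bend the caustic so that each ray from the origin has contact of order at most three with it. The velocity $x/t$ then spends little time near the caustic, which yields the Euclidean rate in \eqref{aver}. Integrating $|K_t(x)|$ in time before taking the supremum over $x$ is an idea used for Bessel kernels in \cite{KM} and \cite{MR}.

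The reduction of Lagrangian singularities to folds was studied by Entov \cite{En} and \'Alvarez-Gavela \cite{AG}. They move a Lagrangian by a Hamiltonian isotopy. Ours must remain the graph of $\nabla h$, so we need a separate construction. It borrows the use of corrugations from convex integration \cite{Gro}, and its creases resemble the ridges of \cite{AEN}. It starts from a saddle graph with closed asymptotic curves; see \cite{GR} for earlier examples of such curves, due to Kovaleva and Panov.

Section \ref{secfold} constructs the symbols. Section \ref{secpo} contains the proofs of Theorems \ref{mainpo} and \ref{dense}, and Section \ref{secne} that of Theorem \ref{mainne}.

We write $B(X,Y)$ for the bounded operators from $X$ to $Y$, and $\jap{x}=(1+|x|^2)^{\frac12}$. The Hessian of $g$ is $g''$, and its third derivative is the symmetric trilinear form $g'''$. We put $g''[v]=g''v\cdot v$ and $g'''[v]=g'''(v,v,v)$, and $g''>0$ means that $g''$ is positive definite. The regularized maximum is
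\begin{align*}
\max\nolimits_\delta(a,b)=\tfrac12\left(a+b+m_\delta(a-b)\right),
\end{align*}
where $m_\delta$ is smooth, even and convex with $m_\delta(t)=|t|$ for $|t|\geq\delta$. If $g_1''>0$ and $g_2''>0$, then $\max_\delta(g_1,g_2)''>0$. The gradient of $\max_\delta(g_1,g_2)$ is a convex combination of $\nabla g_1$ and $\nabla g_2$.

\section{Symbols of fold type}\label{secfold}

\subsection{Two conditions on a symbol}

\begin{defn}
A real $C^3$ function $u$ is of \emph{fold type} if at no point is there a vector $v\neq0$ with $u''v=0$ and $u'''[v]=0$.
\end{defn}

Let $u\in C^6(\T^d)$ be of fold type and put $\Sigma=\{\det u''=0\}$. A real cubic form in two or more variables has a nontrivial zero, so $\ker u''$ is a line at each point of $\Sigma$. Near $\Sigma$, let $\mu$ be the simple eigenvalue of $u''$ that vanishes on $\Sigma$, and let $k_0$ be a unit eigenvector. Then $d\mu(v)=u'''(k_0,k_0,v)$, so $d\mu(k_0)\neq0$. Thus $\Sigma$ is a compact hypersurface transverse to $\ker u''$. The same computation shows that the fold condition at a singular point is equivalent to the following: the kernel is a line, and $\det u''$ has nonzero derivative along it.

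Near $\Sigma$ we put $\phi=(6\,d\mu(k_0)^2)^{-\frac13}\mu$ and $k=k_0/d\phi(k_0)$. Neither depends on the sign of $k_0$, and $\phi$ is even if $u$ is even. We have $\Sigma=\{\phi=0\}$ and
\begin{align}\label{normal}
d\phi(k)=1,\qquad u''[k]=6\phi+O(\phi^2),\qquad u'''[k]=6+O(\phi).
\end{align}

The restriction of $\nabla u$ to $\Sigma$ is an immersion. It maps a neighborhood of $\xi$ in $\Sigma$ onto a hypersurface $\{\rho=0\}$ with $d\rho\neq0$, which we call the \emph{caustic at $\xi$}.

\begin{defn}
A function $u\in C^6(\T^d)$ is \emph{admissible} if it is of fold type and satisfies the following \emph{ray condition} at every $\xi\in\Sigma$: one of the first three derivatives of $t\mapsto\rho(t\nabla u(\xi))$ is nonzero at $t=1$.
\end{defn}

The ray condition forces $\nabla u\neq0$ on $\Sigma$, so admissible functions are Morse. By compactness and the implicit function theorem, functions of fold type form an open subset of $C^3(\T^d)$, and admissible functions form an open subset of $C^6(\T^d)$.

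\subsection{A model on the cylinder}

Let $Z=\re\times\T$, with coordinates $(s,\theta)$. A function $s^3+f(\theta)$ is never of fold type, because its Hessian vanishes where $s=f''(\theta)=0$. We show that, for a suitable $f$, this can be repaired on a compact set. The function $\kappa$ below is needed only to make the final symbol even.

\begin{prop}\label{model}
There are $P\in C^\infty(Z)$ of fold type, an even $f\in C^\infty(\T)$, a function $\kappa\in C(Z;\re)$ and $L>0$ such that
\begin{itemize}
\item[$(i)$] $P(s,\theta)=s^3+f(\theta)$ for $|s|\geq L$;
\item[$(ii)$] $\kappa=1$ for $s\leq-L$, $\kappa=\sin\theta$ for $s\geq L$, and $P''>0$ wherever $\kappa=0$.
\end{itemize}
\end{prop}

The proof uses two lemmas. A \emph{ribbon} for a smooth function $g$ on $Z$ is a closed tubular neighborhood $R=\{|n|\leq\delta\}$ of an embedded curve $\{n=0\}$, where $n$ is smooth and $dn\neq0$ on $R$, with these properties:
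\begin{itemize}
\item $g''[e]\neq0$ on $R$, where $e$ is a unit tangent vector to the level curves of $n$;
\item $g''$ is invertible where $|n|=\delta$;
\item either $R$ is compact, or outside a compact set it consists of two strips parallel to the $s$-axis, on each of which $n$ is an affine function of $\theta$ and $g-s^3$ depends only on $\theta$.
\end{itemize}

\begin{lem}\label{ribbon}
Given finitely many ribbons for $g$ with the same $\delta$, there is an even $F\in C_c^\infty(-\delta,\delta)$ such that $g+F(n)$ and $g-F(n)$ are of fold type on each of them.
\end{lem}

\begin{proof}
All bounds below are uniform, by compactness and the product form at infinity. For $|p|\leq p_0$ with $p_0$ small, $(g''+pn'')[e]$ is bounded away from $0$. Let $v_p$ be the vector with $dn(v_p)=1$ that is orthogonal to $e$ for the form $g''+pn''$, and put $\sigma_p=(g''+pn'')[v_p]$. Both are bounded. Fix $M\geq1+\sup|\sigma_p|$. After decreasing $p_0$, there are $0<m<1$ and $\delta'<\delta$ such that $|\sigma_p|\geq m$ for $|n|\geq\delta'$.

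Suppose that $|F'|\leq p_0$ and $|F''|\leq M$. The Hessian of $g+F(n)$ is $g''+F'n''+F''dn\otimes dn$. It is singular exactly where $F''=-\sigma_{F'}$, and there its kernel is spanned by $v=v_{F'}$. Moreover
\begin{align}\label{third}
(g+F(n))'''[v]=F'''+g'''[v]+3F''n''[v]+F'n'''[v]=F'''+O(1).
\end{align}

Fix $\delta''\in(\delta',\delta)$ and divide $[-\delta'',\delta'']$ into $4J$ equal intervals. Let $a$ take on them the values $M,-M,-M,M$, repeated $J$ times, and let $a=0$ elsewhere. Let $\varphi$ be an even mollifier, positive on $(-1,1)$ and zero outside, and let $F''=a*\eta^{-1}\varphi(\cdot/\eta)$ with $\eta$ small. Since $a$ is even with integral zero, this defines an even $F\in C_c^\infty(-\delta,\delta)$. Fix $J$ so large that $|F'|\leq p_0$.

At a singular point we have $|F''|\leq M-1$, and also $|F''|\geq m$ if $|n|\geq\delta'$. Hence $n$ is within $\eta$ of a jump of $a$, and $F''(n)$ differs by at least $m$ from both one-sided limits of $a$ at that jump. It follows that $|F'''(n)|\geq c/\eta$, so \eqref{third} is nonzero for small $\eta$. The same argument applies to $-F$.
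\end{proof}

\begin{lem}\label{band}
There are $g\in C^\infty(Z)$ and disjoint smooth simple closed curves $\gamma_-,\gamma_+$, each winding once around $Z$, with the following properties. The curves cut $Z$ into a compact annulus $Z_0$ and two closed regions $Z_\pm$, where $Z_\pm$ is bounded by $\gamma_\pm$ and extends to $s=\pm\infty$, and
\begin{itemize}
\item[$(a)$] $\det g''<0$ on $Z_0$;
\item[$(b)$] $\pm g''[e]>0$ for the unit tangent vectors $e$ of $\gamma_\pm$;
\item[$(c)$] $\pm g''$ has a positive eigenvalue at every point of $Z_\pm$;
\item[$(d)$] $g=s^3$ for large $|s|$.
\end{itemize}
\end{lem}

\begin{proof}
Use the coordinate $w=s+i\theta$ and consider
\begin{align*}
\gamma(\tau)=\sin\tau+i(\tau-\sin2\tau),\qquad \omega(\tau)=4\cos^4\tau+\tfrac12=2+2\cos2\tau+\tfrac12\cos4\tau .
\end{align*}
The closed curve $\gamma$ is analytic, $\gamma'\neq0$, and $\gamma$ is embedded in $Z$. Indeed, two distinct parameters with the same real part of $\gamma$ can be written as $\tau$ and $\pi-\tau$ with $|\tau|<\frac\pi2$. The imaginary parts then differ by $y+2\sin y$ with $y=\pi-2\tau\in(0,2\pi)$, and this number lies in $(0,2\pi)$. Direct integration gives $\int_0^{2\pi}\omega\gamma'\,d\tau=0$.

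Define a parameter $\zeta$ on $\gamma$ by $d\zeta=\omega^{\frac12}|\gamma'|\,d\tau$. It extends to a holomorphic coordinate, defined modulo a real period, on an annulus $A=\{|\mathrm{Im}\,\zeta|<c\}$ around $\gamma$. The derivative $\zeta'=d\zeta/dw$ is single valued, and
\begin{align*}
\oint_\gamma\zeta'(w)^2dw=\int_0^{2\pi}\omega\,\overline{\gamma'}\,d\tau=0 .
\end{align*}
So $i\zeta'^2$ has a primitive on $A$. Since $\oint_\gamma dw\neq0$, we can add a constant to make the period of this primitive vanish. Thus $i\zeta'^2=G''$ for a holomorphic function $G$ on $A$. For $g_0=\mathrm{Re}\,G$ we have $g_0''[v]=\mathrm{Re}(i\zeta'^2v^2)$. Hence $\det g_0''<0$ on $A$, and $g_0''[e]=0$ along each closed curve $\mathrm{Im}\,\zeta=\mathrm{const}$. Let $\gamma_\pm$ be two of these curves.

Let $\ell$ be the arc length of $\gamma_\pm$ and $\nu$ its unit normal, and write $de/d\ell=\varkappa\nu$. Every function $q$ satisfies $q''[e]=\partial_\ell^2q-\varkappa\partial_\nu q$ on $\gamma_\pm$. We take $\gamma_\pm$ close to $\gamma$, so that $\varkappa\not\equiv0$. Choose $b$ such that $1-b\varkappa^2$ has mean zero, and prescribe $\partial_\ell^2q=1-b\varkappa^2$ and $\partial_\nu q=-b\varkappa$. This gives $q_\pm\in C_c^\infty(A)$, with disjoint supports, such that $q_\pm''[e]=1$ on $\gamma_\pm$.

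Let $A'=\{|\mathrm{Im}\,\zeta|\leq c'\}\subset A$ contain $Z_0$ and both supports in its interior. For small $\e>0$, the function $g_0+\e(q_+-q_-)$ satisfies $(b)$ and has negative Hessian determinant on $A'$. These two properties survive perturbations that are small in $C^2(A')$.

By Runge's theorem, $G$ is a uniform limit near $A'$ of Laurent polynomials in $e^w$. So we may replace $g_0$ by a harmonic function $g_1$ on all of $Z$. Let $\beta\in C^\infty(Z)$ equal $\pm s^2$ on $Z_\pm\setminus A'$. For small $\e'>0$, the function
\begin{align*}
g_2=g_1+\e(q_+-q_-)+\e'\beta
\end{align*}
satisfies $(b)$, $\det g_2''<0$ on $A'$, and $\pm\Delta g_2>0$ on $Z_\pm\setminus A'$.

Finally, let $A'\subset\{|s|<l\}$, and let $\chi\in C_c^\infty(-l-2,l+2)$ equal $1$ for $|s|\leq l+1$. Choose a smooth odd $F$ such that $F=0$ on $[0,l]$, $F''>0$ on $(l,\infty)$, $F''>\sup|\Delta(\chi g_2)|$ on $[l+1,l+2]$, and $F(s)=s^3$ for large $s$. To get $F$, start with a function that has the first three properties and is quadratic for $s\geq l+1$. Multiply it by a large constant, and on $[l+2,\infty)$ take its regularized maximum with $s^3$. Then $g=\chi(s)g_2+F(s)$ equals $g_2$ on $A'$ and satisfies $\pm\Delta g>0$ on $Z_\pm\setminus A'$. So $(a)$--$(d)$ hold.
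\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
We modify the function $g$ of Lemma \ref{band} in four steps.

\emph{Step 1: the annulus $Z_0$.} Let $n$ be the signed distance to $\gamma_\pm$, positive in $Z_\pm$. By $(b)$, we have $\pm g''[e]>0$ along the level curves of $n$ in disjoint collars $|n|\leq\delta_0$. Add $\pm M\e^2b(n/\e)$ to $g$, where $b\in C_c^\infty(\re)$ is even and $b''(0)=1$. For $M$ large this makes $\pm g''>0$ on $\gamma_\pm$. It changes $g''[e]$ only by $O(M\e)$. So for small $\e$ we still have $\pm g''[e]>0$ in the collars, and $(c)$ still holds.

Each half collar $-\delta_0\leq n\leq0$ is now a ribbon. After applying Lemma \ref{ribbon}, $g$ is of fold type on $Z_0$. We do not change it there again.

\emph{Step 2: making $g$ convex on $Z_+$, except near finitely many arcs.} Let $E\subset Z_+$ be the closed set where $g''$ is not positive definite. It does not meet $\gamma_+$. By $(c)$, the largest eigenvalue of $g''$ is simple and positive on an open set $\Omega$ with $E\subset\Omega\subset Z_+\setminus\gamma_+$. Its eigenlines integrate to a foliation of $\Omega$, and $g''$ is positive along the leaves. Fix $l>0$ such that $\{s\geq l\}\subset Z_+\setminus\gamma_+$ and $g=s^3$ there. On this set the leaves are the lines $\theta=\mathrm{const}$.

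Cover $E\cap\{s\leq l+1\}$ by the interiors of compact flow boxes $Q_1,\dots,Q_J\subset\Omega$. Let $\eta_j$ be a submersion near $Q_j$ whose level sets in $Q_j$ are arcs of leaves. Put $Q_0=\{s\geq l\}$ and $\eta_0=\theta$. Choose smooth $\chi_j\geq0$ supported in the interior of $Q_j$ such that $\sum_j\chi_j>0$ on $E$, $\chi_0=\chi_0(s)$, and $\chi_0=1$ for $s\geq l+1$.

At a point of $E$, the form $\sum_j\chi_j\,d\eta_j\otimes d\eta_j$ is nonnegative, and $g''$ is positive on its kernel. By compactness, and by inspection for $s\geq l+1$, we have for large $M$
\begin{align*}
g''+M\sum_{j=0}^J\chi_j\,d\eta_j\otimes d\eta_j\geq c>0\quad\text{on }Z_+.
\end{align*}

Let $B$ be the $2\pi$-periodic function equal to $\tau^2/2$ on $[-\pi,\pi]$. Its corners form the set $\Gamma=\pi+2\pi\ze$. Let $B_\delta$ be smooth, even and periodic, equal to $B$ where $\dist(\tau,\Gamma)\geq\delta$, with $B_\delta$ and $B_\delta'$ bounded uniformly in $\delta$. For $\lambda\in4\mathbb{N}$ and $\alpha_j\in\re$ with $\alpha_0=0$, put
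\begin{align*}
\tilde g=g+M\lambda^{-2}\sum_{j=0}^J\chi_jB_\delta(\lambda\eta_j+\alpha_j).
\end{align*}
Uniformly in $\delta$ and the $\alpha_j$,
\begin{align*}
\tilde g''=g''+M\sum_{j=0}^J\chi_jB_\delta''(\lambda\eta_j+\alpha_j)\,d\eta_j\otimes d\eta_j+O(\lambda^{-1}).
\end{align*}
Fix $\lambda$ large. Then $\tilde g''$ is positive along the leaves on $\bigcup_j\supp\chi_j$, and $\tilde g''>0$ on $Z_+$ outside the set
\begin{align*}
D_\delta=\bigcup_j\left(\supp\chi_j\cap\{\dist(\lambda\eta_j+\alpha_j,\Gamma)\leq\delta\}\right).
\end{align*}

Call the components of the sets $Q_j\cap\{\lambda\eta_j+\alpha_j\in\Gamma\}$ \emph{creases}. They consist of $\lambda$ half lines and finitely many compact arcs, all contained in leaves. For $j\geq1$, the function $\eta_j$ is locally constant on the compact intersection of $Q_j$ with any crease, so it takes finitely many values there. We can therefore choose $\alpha_1,\dots,\alpha_J$ successively so that all creases are disjoint.

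\emph{Step 3: closing up the creases.} Put the compact creases in the interiors of disjoint closed discs that avoid $\gamma_+$ and the half lines. Extend each of them to a smooth simple closed curve in its disc.

Each of the regions $\sin\theta>0$ and $\sin\theta<0$ contains $\lambda/2$ half lines, an even number. Group the half lines of each region into consecutive pairs. Join the two endpoints in each pair by an arc, to form a smooth U-shaped curve in $Z_+\setminus\gamma_+$. These curves can be made disjoint from each other and from the discs, because removing finitely many disjoint discs from a surface is, up to diffeomorphism, the same as removing finitely many points.

By a partition of unity, each of our curves has a defining function $n$ with the following property. If the curve contains a crease coming from $Q_j$, then $n=\pm\lambda\eta_j+\mathrm{const}$ near the part of that crease in $\supp\chi_j$. For small $\delta$, the neighborhoods $\{|n|\leq2\delta\}$ are disjoint, avoid $\gamma_+$, and contain $D_\delta$ in their interior. On $D_\delta$ the level curves of $n$ are leaves, and elsewhere $\tilde g''>0$. Hence these neighborhoods are ribbons for $\tilde g$.

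Add $F(n)$ on each ribbon, with $F$ from Lemma \ref{ribbon}. The result is of fold type on $Z_+$, and its Hessian is positive definite outside the ribbons. For large $s$ it equals $s^3+f(\theta)$ with the even function
\begin{align*}
f(\theta)=M\lambda^{-2}B_\delta(\lambda\theta)+\sum_{\tau\in\Gamma}F(\lambda\theta-\tau).
\end{align*}
In particular, all zeros of $f''$ are simple.

Carry out Steps 2 and 3 at the same time for $-g$ on $Z_-$, with the same $M$, $\lambda$, $\delta$ and $F$. We obtain a function $P_1$ of fold type on $Z$ that equals $s^3\pm f(\theta)$ for large $\pm s$.

\emph{Step 4: matching the ends.} Let $a=f''$. Take a smooth isotopy $\varphi_\tau$ of $\T$ from the identity to a diffeomorphism that sends each zero of $a$ to the next one. The functions $(a\circ\varphi_\tau)\varphi_\tau'$ have mean zero and simple zeros. The last of them has the same zeros and the same sign as $-a$, so the segment joining it to $-a$ also consists of functions with mean zero and simple zeros. Integrating twice and reparametrizing, we get a smooth family $f_\tau$, $\tau\in\re$, with $f_\tau=f$ for $\tau\leq-1$, $f_\tau=-f$ for $\tau\geq0$, and $|f_\tau''|+|f_\tau'''|\geq c>0$.

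For large $\Lambda$, let $P=P_1$ for $s\geq-\Lambda$ and $P=s^3+f_{s+\Lambda}(\theta)$ for $s\leq-\Lambda$. In the latter region $|P_{ss}|\geq\Lambda$, while all other second and third derivatives are bounded. At a singular point the kernel is therefore spanned by a vector $v=(O(\Lambda^{-1}),1)$, and $f_{s+\Lambda}''=O(\Lambda^{-1})$. Hence $P'''[v]=f_{s+\Lambda}'''+O(\Lambda^{-1})\neq0$. So $P$ is of fold type and satisfies $(i)$ for large $L$.

Set $\kappa=1$ on $Z_-\cup Z_0$ and on the compact ribbons, and $\kappa=\sin\theta$ for $s\geq L$. The function $\sin\theta$ has the same strict sign on both ends of each U-shaped ribbon in $Z_+$, so $\kappa$ extends over that ribbon without zeros. Any continuous extension to $Z$ satisfies $(ii)$.
\end{proof}

\subsection{Functions of fold type on the torus}

\begin{prop}\label{torus}
For every $d\geq1$ there are an even $u\in C^\infty(\T^d)$ of fold type and an odd $\kappa_d\in C(\T^d;\re)$ such that $u''>0$ wherever $\kappa_d=0$. In particular, $u''>0$ at the fixed points of $\xi\mapsto-\xi$.
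\end{prop}

\begin{proof}
Let $P,f,\kappa,L$ be as in Proposition \ref{model}. Then $f$ is of fold type and $f''>0$ where $\sin\theta=0$, which settles $d=1$.

Suppose that $u$ and $\kappa_d$ are given, and let $\Sigma,\phi,k$ be as in \eqref{normal}. The function $\varsigma=\sgn\kappa_d$ is odd. It is locally constant with values $\pm1$ near the set where $u''$ is not positive definite, in particular near $\Sigma$. Put $Q=P-s^3$. For small $\e>0$ define, on $\T^d\times\T$,
\begin{align*}
U(\xi,\theta)=\begin{cases}u(\xi)+\e^3Q(\phi(\xi)/\e,\varsigma(\xi)\theta)&\text{for $\xi$ near $\Sigma$},\\ u(\xi)+\e^3f(\theta)&\text{elsewhere.}\end{cases}
\end{align*}
The two formulas agree outside the layer $|\phi|\leq L\e$, so $U$ is smooth and even. Outside the layer $u''$ is invertible, so $U$ is of fold type there.

Inside the layer, write a tangent vector as
\begin{align*}
v=\e ak+\e^{\frac32}b+\varsigma c\,\partial_\theta,\qquad a,c\in\re,\quad b\in k^\perp\subset\re^d.
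\end{align*}
Along the line in direction $v$, the function $\phi/\e$ has first derivative $a+O(\e^{\frac12})$, and its second and third derivatives are $O(\e)$. Since $u''k\cdot b=0$, \eqref{normal} gives, uniformly for bounded $(a,b,c)$,
\begin{align}\label{layer}
\begin{split}
\e^{-3}U''[v]&=P''[(a,c)]+u''[b]+O(\e^{\frac12}),\\
\e^{-3}U'''[v]&=P'''[(a,c)]+O(\e^{\frac12}).
\end{split}
\end{align}
Here $P$ is evaluated at $(\phi/\e,\varsigma\theta)$, which lies in the compact set $|s|\leq L$. The form $u''$ is uniformly nondegenerate on $k^\perp$ and $P$ is of fold type. So the leading terms in \eqref{layer} range over a compact family of pairs of forms that satisfy the fold condition. Hence $U$ is of fold type for small $\e$.

Let $\mathcal{C}=\{u''>0\}$. Its boundary is a union of components of $\Sigma$, near which $\mathcal{C}=\{\phi>0\}$ and $u''$ is positive definite on $k^\perp$. Define $\kappa_{d+1}=\varsigma\,\kappa(\phi/\e,\varsigma\theta)$ for $\xi$ near $\partial\mathcal{C}$. Put $\kappa_{d+1}=\sin\theta$ for the remaining $\xi\in\mathcal{C}$, and $\kappa_{d+1}=\varsigma$ for the remaining $\xi\notin\mathcal{C}$. This function is continuous and odd.

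At a zero of $\kappa_{d+1}$ outside the layer we have $\xi\in\mathcal{C}$ and $\sin\theta=0$, so $U''>0$. At a zero inside the layer, $\xi$ is near $\partial\mathcal{C}$ and $P''$ is uniformly positive definite, so $U''>0$ by \eqref{layer}.
\end{proof}

\subsection{The ray condition}

\begin{prop}\label{ray}
Let $u\in C^\infty(\T^d)$ be even and of fold type, with $u''$ invertible at the fixed points of $\xi\mapsto-\xi$. Then $u$ is a limit in $C^2$ of smooth, even, admissible functions that equal $u$ near $0$.
\end{prop}

\begin{proof}
Away from its fixed points the involution $\xi\mapsto-\xi$ acts freely, and Morse functions are dense on the quotient. After a $C^3$-small even perturbation supported away from the fixed points, we may thus assume that $u$ is Morse. Then $r=|\nabla u|$ is smooth, positive and even near $\Sigma$.

Let $A$ be a large constant, fixed at the end. Choose $\chi\in C_c^\infty(\re)$ with $\chi(s)=As$ for $|s|\leq1$ and $|\chi'''|\leq1$; it suffices to cut off $As$ at a large enough scale. Put
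\begin{align*}
u_\e=u+\e^3\chi(\phi/\e)\cos(r/\e).
\end{align*}
This function is even, equals $u$ outside an $O(\e)$-neighborhood of $\Sigma$, and tends to $u$ in $C^2$. We claim that it is admissible for small $\e$.

If not, there are a sequence $\e\to0$ and points $\xi_\e$ at which $u_\e''$ is singular and the fold condition or the ray condition fails. Each $\xi_\e$ is within $O(\e)$ of a point $p_\e\in\Sigma$. Use the coordinates $\xi=p_\e+sk(p_\e)+E_\e\eta$, where $E_\e$ is a linear isometry of $\re^{d-1}$ onto $T_{p_\e}\Sigma$. Both conditions are invariant under affine changes of $\xi$. Passing to a subsequence, we may assume that $p_\e\to p$, $E_\e\to E$ and $r(p_\e)/\e\to\alpha$ modulo $2\pi$, and that the coordinates of $\xi_\e$ divided by $\e$ converge.

Rescale the gradient map to
\begin{align*}
N_\e(s,\eta)=\left(\frac{\partial_su_\e(\e s,\e\eta)-\partial_su(0,0)}{\e^2},\ \frac{\partial_\eta u_\e(\e s,\e\eta)-\partial_\eta u(0,0)}{\e}\right).
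\end{align*}
On $\Sigma$ we have $u''k=0$, and hence $dr(k)=0$. Also $u'''(k,k,\cdot)$ vanishes on $T\Sigma$, being a multiple of $d\mu$. By \eqref{normal} and Taylor's formula, $N_\e$ converges in $C^\infty_{\mathrm{loc}}$ to
\begin{align*}
N(s,\eta)=\left(3s^2+\tfrac12u'''(k,E\eta,E\eta)+\chi'(s)\cos(\alpha+dr(E\eta)),\ S\eta\right).
\end{align*}
The coefficients are evaluated at $p$, and $S=E^{*}u''E$ is invertible.

The Jacobian of $N$ is $(6s+\chi''(s)\cos(\cdots))\det S$. Since $|\chi''(s)|\leq|s|$, it vanishes only for $s=0$. There the kernel is spanned by $\partial_s$, and the Jacobian has nonzero derivative in $s$. So the fold condition holds at $\xi_\e$ for small $\e$, and it is the ray condition that fails. Moreover, the rescaled caustic at $\xi_\e$ is a graph $w_1=c_\e(w')$, where $c_\e$ converges with all derivatives to
\begin{align*}
c(w')=\tfrac12u'''(k,ES^{-1}w',ES^{-1}w')+A\cos(\alpha+dr(ES^{-1}w')).
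\end{align*}

Let $(v_{1,\e},v_\e')$ be the gradient of $u_\e$ at $\xi_\e$ in our coordinates. After rescaling, the ray through this point has direction $(v_{1,\e}/\e,v_\e')$. Failure of the ray condition means that, at the point of contact,
\begin{align*}
v_{1,\e}=\e\,dc_\e(v_\e'),\qquad c_\e''[v_\e']=0,\qquad c_\e'''[v_\e']=0.
\end{align*}
In the limit, the gradient of $u$ at $p$ has coordinates $(0,v')$, and $c''[v']=c'''[v']=0$ at some point.

Put $e=ES^{-1}v'\in T_p\Sigma$. The vectors $u''e$ and $\nabla u(p)$ have the same inner products with $k$ and with $T_p\Sigma$, so they are equal. It follows that $dr(e)=r(p)$, and that $|e|$ is bounded by a constant depending only on $u$. For some angle $\beta$ we obtain
\begin{align*}
u'''(k,e,e)-Ar(p)^2\cos\beta=0,\qquad Ar(p)^3\sin\beta=0.
\end{align*}
Hence $A\min_\Sigma r^2\leq C$, where $C$ depends only on $u$. This is a contradiction if $A$ was chosen large enough.
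\end{proof}

\section{Proofs of positive results}\label{secpo}

We first construct a graph Laplacian with an admissible symbol. We then prove $(i)$--$(iii)$ of Theorem \ref{mainpo} for $h(D)$ whenever $h$ is smooth and admissible.

\subsection{Construction of the graph Laplacian}

Propositions \ref{torus} and \ref{ray} give a smooth, even, admissible $u$ with $u''(0)>0$. We may assume $u(0)=0$. On a small closed ball around $0$ we have $u''>0$ and $u\geq2a|\xi|^2$ for some $a>0$. For small $\delta$, replace $u$ by $\max_\delta(u-2\delta,a|\xi|^2)$ in this ball and by $u-2\delta$ outside. The Hessian stays positive definite in the ball, so $u$ stays admissible. Now $u=a|\xi|^2$ on a smaller ball $B$ around $0$.

Let $\beta\in C_c^\infty(\re^d)$ be nonzero, radial and radially nonincreasing, with $\beta*\beta$ supported in the interior of $B$. Put
\begin{align*}
\psi(\xi)=\int_0^1\tau^6(\beta*\beta)(\xi/\tau)\,d\tau .
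\end{align*}
This function is $C^6$, smooth away from $0$, radial and radially nonincreasing. Up to a positive constant, its Fourier coefficients are $\int_0^1\tau^{6+d}\hat\beta(\tau y)^2d\tau$. They are bounded above and below by positive multiples of $\jap{y}^{-d-7}$. The Fourier coefficients of $u$ decay rapidly. So for all large $A$,
\begin{align}\label{series}
u(\xi)-A(\psi(\xi)-\psi(0))=\sum_{y\neq0}c_y(1-\cos y\cdot\xi),\qquad c_y>0,\quad\sum_y|y|^6c_y<\infty .
\end{align}

On $B$, the function \eqref{series} has the form $G(|\xi|)$ with $G''(0)>0$ and $G'(\varrho)>0$ for $\varrho>0$. Its Hessian has the radial eigenvalue $G''$ and the tangential eigenvalue $G'/\varrho>0$. By Sard's theorem we can choose $A$ so that $2a/A$ is a regular value of the second radial derivative of $\psi$. Then $G'''\neq0$ wherever $G''=0$, so the fold condition holds on $B$. The new caustics are spheres centered at the origin, which are transverse to all rays. Thus \eqref{series} is admissible.

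Its Hessian at $0$ is scalar, so after multiplying by a constant we have $\sum_yc_y\,y\otimes y=2I$. Truncate the series to $|y|\leq R$. The matrices $y\otimes y$ with $|y|\leq\sqrt2$ span the symmetric matrices. We can therefore restore the identity $\sum_yc_y\,y\otimes y=2I$ by changing those weights, symmetrically in $y$, by $o(1)$ as $R\to\infty$. For large $R$ they stay positive, and the symbol stays admissible because the total change is small in $C^6$. This is the required graph Laplacian.

\subsection{Proof of Theorem \ref{mainpo} $(i)$}

Since $|K_t|\leq1$ and $K_{-t}(x)=\overline{K_t(-x)}$, we may assume $t\geq1$. Put $v=x/t$. By a partition of unity, it suffices to estimate
\begin{align*}
I(t,v)=\int e^{it(v\cdot\xi-h(\xi))}\chi(\xi)\,d\xi,
\end{align*}
where $\chi$ is supported in a small neighborhood of a point $\xi_0$. If $h''(\xi_0)$ is invertible, stationary phase gives $|I|\leq Ct^{-\frac d2}$ uniformly in $v$.

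Let $\xi_0\in\Sigma$, and let $B$ be a small ball around $v_0=\nabla h(\xi_0)\neq0$. If $\supp\chi$ is small enough, $I$ decays rapidly in $t$, uniformly for $v\notin B$. Take orthogonal coordinates $\xi=(\xi_1,\xi')$ in which $\partial_1$ spans $\ker h''(\xi_0)$. The Hessian in $\xi'$ is then invertible. For $v\in B$, stationary phase with parameters \cite[Theorem 7.7.6]{Ho} gives
\begin{align*}
I(t,v)=t^{-\frac{d-1}2}\int e^{it\Phi(\xi_1,v)}a(\xi_1,v')\,d\xi_1+O(t^{-\frac{d+1}2}).
\end{align*}
Here $\Phi$ is the critical value of $v\cdot\xi-h(\xi)$ in $\xi'$, and $a$ is smooth with small support in $\xi_1$.

Primes on $\Phi$ denote derivatives in $\xi_1$. At $(\xi_0,v_0)$ we have $\Phi''=0$ and $\Phi'''=-h'''[\partial_1]\neq0$. So $|\Phi'''|\sim1$ nearby, and $\Phi''$ has a unique zero $\xi_1^*(v')$. Put $\rho(v)=\Phi'(\xi_1^*(v'),v)$. Then $\partial\rho/\partial v_1=1$, and $\rho(v)=0$ exactly when $v\cdot\xi-h(\xi)$ has a degenerate critical point near $\xi_0$. Thus $\rho$ defines the caustic at $\xi_0$.

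By van der Corput's lemma \cite[Chapter VIII]{St}, the integral over $\xi_1$ is $O(t^{-\frac13})$. Suppose $|\rho|\geq t^{-\frac23}$. Where $|\xi_1-\xi_1^*|\leq c|\rho|^{\frac12}$ with $c$ small, we have $|\Phi'|\geq|\rho|/2$, and $\Phi'$ is monotone on each side of $\xi_1^*$. Elsewhere $|\Phi''|\gtrsim|\rho|^{\frac12}$. The same lemma then bounds the integral by
\begin{align*}
C(t|\rho|)^{-1}+Ct^{-\frac12}|\rho|^{-\frac14}\leq C't^{-\frac12}|\rho|^{-\frac14}.
\end{align*}
Altogether,
\begin{align*}
|I(t,v)|\leq Ct^{-\frac d2}\left(t^{-\frac23}+|\rho(v)|\right)^{-\frac14},\qquad v\in B.
\end{align*}
This proves \eqref{disp}.

If $B$ is small, the ray condition provides $j\in\{1,2,3\}$ such that $|\partial_\varrho^j\rho(\varrho\omega)|\geq c$ whenever $\varrho>0$, $|\omega|=1$ and $\varrho\omega\in B$. For fixed $\omega$ these $\varrho$ form an interval. The part of it where $|\rho(\varrho\omega)|\leq b$ therefore has length at most $Cb^{\frac1j}$. Since $\frac14<\frac1j$, the function $|\rho(\varrho\omega)|^{-\frac14}$ is integrable on this interval, uniformly in $\omega$. For $x\neq0$, the substitution $\varrho=|x|/t$ with $\omega=x/|x|$ gives
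\begin{align*}
\int_{\{T\leq t\leq2T,\ x/t\in B\}}|\rho(x/t)|^{-\frac14}dt\leq CT\int_{\{\varrho\omega\in B\}}|\rho(\varrho\omega)|^{-\frac14}d\varrho\leq CT.
\end{align*}
For $x=0$ the first domain is empty. This proves \eqref{aver}. \qed

\subsection{Proof of Theorem \ref{mainpo} $(ii)$ and $(iii)$}\label{secres}

We use only \eqref{aver} and unitarity. The argument follows Bak and Seeger \cite{BaS} and ends with Bourgain's summation device \cite{Bo}.

For $z\notin\re$ we have $(H_0-z)^{-1}=\int_\re a(t)e^{-itH_0}dt$, where $a(t)=\pm ie^{itz}\mathbf{1}_{\{\pm t>0\}}$ if $\pm\mathrm{Im}\,z>0$. Thus $|a|\leq1$. Let $S_0$ be the part of this integral with $|t|<1$, and for $j\geq1$ let $S_j$ be the part with $2^{j-1}\leq|t|<2^j$. We claim that, uniformly in $z$,
\begin{align}\label{Sj}
\|S_j\|_{B(l^p,l^q)}\leq C2^{j(1-\frac d2(\frac1p-\frac1q))}
\end{align}
when $(\frac1p,\frac1q)$ lies in the interior $\mathcal{Q}$ of the quadrilateral with vertices
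\begin{align*}
(1,0),\quad(\tfrac12+\tfrac1d,\tfrac12),\quad(\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac12-\tfrac1d).
\end{align*}

By \eqref{aver}, unitarity and interpolation, \eqref{Sj} holds for $1\leq p\leq2$ and $q=p'$, with any measurable $a$ bounded by $1$. Next, $S_j^*S_j=\int b(t)e^{-itH_0}dt$, where $|b|\leq2^{j+1}$ and $b$ is supported in $|t|\leq2^{j+1}$. For $0\leq\frac1p-\frac12<\frac1d$ we conclude that
\begin{align*}
\|S_j\|_{B(l^p,l^2)}^2\leq C2^j\sum_{i=0}^{j+1}2^{i(1-d(\frac1p-\frac12))}\leq C2^{j(2-d(\frac1p-\frac12))}.
\end{align*}
This is \eqref{Sj} with $q=2$. The claim follows by duality and interpolation.

For $d\geq3$, the exponents \eqref{range} are exactly the points of $\mathcal{Q}$ on the line $\frac1p-\frac1q=\frac2d$. Fix one of them and apply \eqref{Sj} at $(\frac1p\pm\delta,\frac1q)\in\mathcal{Q}$. For finite sets $E,F\subset\ze^d$ and functions with $|f|\leq\mathbf{1}_E$ and $|g|\leq\mathbf{1}_F$,
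\begin{align*}
\sum_j|(g,S_jf)|\leq C|E|^{\frac1p}|F|^{\frac1{q'}}\sum_j\min_\pm\left(2^{-\frac{jd}2}|E|\right)^{\pm\delta}\leq C|E|^{\frac1p}|F|^{\frac1{q'}}.
\end{align*}
So $(H_0-z)^{-1}$ is of restricted weak type $(p,q)$, uniformly in $z$, along the whole open segment \eqref{range}. The off-diagonal Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gra} gives $(ii)$.

If $V\in l^{\frac d2,\infty}$, then $|V|^{\frac12}\in l^{d,\infty}$. By H\"older's inequality in Lorentz spaces, multiplication by $|V|^{\frac12}$ maps $l^2$ to $l^{\frac{2d}{d+2},2}$ and $l^{\frac{2d}{d-2},2}$ to $l^2$. Hence $(ii)$ with $r=2$ implies $(iii)$. \qed

\subsection{Proof of Theorem \ref{dense}}

We may assume $m\geq4$. Let $u$ be the admissible symbol of the graph Laplacian constructed above. For a large even integer $N$, put $h_1(\xi)=h_0(\xi)+N^{-\frac32}u(N\xi)$. Then $\|h_1-h_0\|_{C^1}=O(N^{-\frac12})$, and
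\begin{align*}
N^{-\frac12}h_1''(\xi)=u''(N\xi)+O(N^{-\frac12}),\qquad N^{-\frac32}h_1'''(\xi)=u'''(N\xi)+O(N^{-\frac32}).
\end{align*}
So $h_1$ is of fold type. Since $N$ is even, $h_1''>0$ at the fixed points of $\xi\mapsto-\xi$.

Take a small closed ball around $0$ on which $h_0''>0$ and $h_1''>0$, and on whose boundary $h_1>h_0$. Let $h_2=\max_\delta(h_1-2\delta,h_0)$ in the ball and $h_2=h_1-2\delta$ outside. For small $\delta$, the function $h_2$ is smooth, even and of fold type. It equals $h_0$ near $0$, is positive away from $0$, and satisfies $\|h_2-h_0\|_{C^1}=O(N^{-\frac12})$. By Proposition \ref{ray} we can make it admissible while keeping these properties.

Let $h$ be a high partial sum of its Fourier series. Every even $m$-jet at $0$ is the jet of an even trigonometric polynomial. So we can correct $h$ by a $C^6$-small even trigonometric polynomial to give it the $m$-jet of $h_0$ at $0$. Admissibility is preserved. So is positivity away from $0$, because the minimum at $0$ is nondegenerate. Then $h(D)$ is the required discrete Laplacian. \qed

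\section{Proofs of negative results}\label{secne}

\subsection{Proof of Theorem \ref{mainne} $(i)$}

If $h''$ were invertible everywhere, its signature would be constant, which is impossible since $h$ has a maximum and a minimum. Let $h''(\xi_0)$ be singular. Use orthogonal coordinates $\xi-\xi_0=(\eta_1,\eta')$ with $\partial_1\in\ker h''(\xi_0)$. Fix a nonzero $\chi\in C_c^\infty(\re^d)$ with $\chi\geq0$, and let
\begin{align*}
f(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\chi(t^{\frac13}\eta_1,t^{\frac12}\eta')\,d\xi .
\end{align*}
The rapid decay of $\hat\chi$ gives $\|f\|_{l^1}\leq C$ for $t\geq1$.

Choose $x\in\ze^d$ with $|x-t\nabla h(\xi_0)|\leq\sqrt d$. If $\chi$ is supported in a small enough ball around $0$, Taylor's formula shows that $x\cdot\xi-th(\xi)$ varies by at most $1$ on the support of the integrand, for all $t\geq1$. Therefore
\begin{align*}
|e^{-itH_0}f(x)|\geq c\int\chi(t^{\frac13}\eta_1,t^{\frac12}\eta')\,d\eta=c'\,t^{-\frac13-\frac{d-1}2}=c'\,t^{-\frac d2+\frac16}.
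\end{align*}
This proves $(i)$. \qed

\subsection{Proof of Theorem \ref{mainne} $(ii)$}

Choose $\alpha\in(d/p,2)$ and let $V=\jap{x}^{-\alpha}\in l^p$. Let $h$ attain its minimum at $\xi_0$, and put $z=h(\xi_0)-R^{-2}$ with $R$ large. Let $f(x)=e^{i\xi_0\cdot x}\chi(x/R)$, where $\chi\in C_c^\infty(\re^d)$ is nonzero. Since $h(\xi)-h(\xi_0)\leq C\dist(\xi,\xi_0)^2$, we have $(f,(H_0-z)f)\leq CR^{-2}\|f\|_{l^2}^2$. The Cauchy--Schwarz inequality gives
\begin{align*}
(f,(H_0-z)^{-1}f)\geq cR^2\|f\|_{l^2}^2\geq c'R^{2-\alpha}\|V^{-\frac12}f\|_{l^2}^2 .
\end{align*}
The resolvent is norm continuous at $z$, so the supremum in \eqref{BS} is at least $c'R^{2-\alpha}$. Now let $R\to\infty$. \qed

\appendix

\section{An explicit operator with a bounded loss}\label{app}

Put $w_1=\cos\xi_1$, $w_j=(1+\e_jw_{j-1})\cos\xi_j$ for $2\leq j\leq d$, and $u_j=w_1+\dots+w_j$. For $\e_j\geq0$, the symbol $h=2(u_d(0)-u_d)$ defines an operator \eqref{H0} with nonnegative weights supported in $\{-1,0,1\}^d$. It is the nearest neighbor Laplacian when all $\e_j=0$.

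\begin{prop}
If $\e_2,\dots,\e_d>0$ are chosen successively small enough, then $\|e^{-ith(D)}\|_{B(l^1,l^\infty)}\leq C\jap{t}^{-\frac{d-1}2}$. If $d\geq4$, then \eqref{BS} holds for $H_0=h(D)$ and all $V\in l^{\frac{d-1}2,\infty}$.
\end{prop}

\begin{proof}
We show by induction that $(\nabla u_j,w_j):\T^j\to\re^{j+1}$ is an immersion. This is clear for $j=1$. For $j\geq2$, its last two components are $(1+\e_jw_{j-1})(-\sin\xi_j,\cos\xi_j)$. So a vector $(v,\tau)\in\re^{j-1}\times\re$ in the kernel of the differential satisfies $\tau=0$ and $dw_{j-1}(v)=0$. The other components give $(u_{j-1}''+\e_j\cos\xi_j\,w_{j-1}'')v=0$. For small $\e_j$, the induction hypothesis and compactness force $v=0$.

Hence $h''$ has rank at least $d-1$ everywhere, and stationary phase in $d-1$ variables gives the decay. The argument of Subsection \ref{secres}, with $d$ replaced by $d-1$ in all exponents, gives the second claim.
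\end{proof}

\end{document}
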